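\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ext}{\mathcal{E}\!\mathit{xt}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\len}{length}

\title{The values of the diagrammatic Alexander invariant of tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine exactly which vectors occur as Bigelow's Alexander invariant of an oriented tangle without closed components. As consequences, we find all pairs of Alexander polynomials of knots that differ by one crossing change, and the image of the Burau representation of string links.
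\end{abstract}

\section{Introduction}

By a theorem of Seifert \cite{seifert}, a Laurent polynomial $f\in\Z[t^{\pm1}]$ is the Alexander polynomial of a knot if and only if
$$f(t^{-1})=f(t)\quad\mbox{and}\quad f(1)=1.$$
Call such an $f$ a {\em knot polynomial}. Here we prove the corresponding theorem for tangles.

Bigelow \cite{bigelow} defined a vector valued state sum $\Delta(T)$ for oriented tangles $T$. His main theorem says that if $T$ has two endpoints then $\Delta(T)$, suitably normalized, is the Alexander polynomial of the closure. Combined with Seifert's theorem, this gives the set of values of $\Delta$ on tangles consisting of one arc. Theorem \ref{thm:main} gives the set of values on tangles consisting of any number of arcs.

The answer has two parts. First, the coefficients of $\Delta(T)$ must be proportional to the minors of a unitary matrix. The second part is arithmetic, and cannot be seen with only one arc. If the coefficients have no common factor, it says that the ideal they generate has even multiplicity at every maximal ideal on whose residue field $t\mapsto t^{-1}$ induces a nontrivial involution. A common factor relaxes this condition, in a way that we describe exactly.

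Related invariants of tangles, some in several variables, are constructed in \cite{bns,bcf,cimtur,kennedy}. The necessity of the first part of our answer is essentially known: see Kerler and Wang \cite{kw} for the minors, and \cite{barnatan,klw,vo} for unitarity. Common factors of tangle invariants were studied by Krebes \cite{krebes}. As far as I know, the parity condition and the sufficiency of the two parts together are new.

The case of two arcs decides which pairs of knot polynomials belong to knots that differ by a crossing change. Earlier work on this question includes Kondo \cite{kondo} on the neighbors of the unknot, and Nakanishi \cite{nakanishi} on those of the trefoil. Kawauchi \cite{kawauchi}, answering questions of Nakanishi and Jong, found infinitely many pairs that do not occur, and showed that a pair does occur if one member is the polynomial of a slice knot. See also \cite{chen,wright}, and \cite{bp} for norm conditions on a fixed Blanchfield pairing. Corollary \ref{cor:gordian} is a necessary and sufficient condition for an arbitrary pair.

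Section \ref{sec:defn} states the conditions. Sections \ref{sec:unitary} and \ref{sec:hermitian} turn the problem into one about Seifert matrices, Sections \ref{sec:parity} and \ref{sec:lattice} supply the algebra, and Section \ref{sec:main} contains the theorem and its corollaries. The lattices of Section \ref{sec:lattice} and their residues come from Trotter \cite{trotter} and Stoltzfus \cite{stoltzfus}; see also Bayer-Fluckiger and Taelman \cite{bt}. What we add to that method is a way to read the residue from the coefficients of $\Delta(T)$.

\section{Definition of the obstruction}
\label{sec:defn}

Let $t=q^2$, $z=q-q^{-1}$, and $R=\Z[t^{\pm1}]$. A bar denotes the involution $t\mapsto t^{-1}$, and a star denotes the conjugate transpose of a matrix. The minors of a matrix always include the empty minor, which is one.

A {\em string link} is an oriented tangle in a rectangle consisting of $n$ arcs, each running from the bottom edge to the top edge. The arcs may permute the endpoints. Any oriented tangle without closed components becomes a string link when a suitable braid is attached to its endpoints. This changes $\Delta$ by an invertible linear map that depends only on the braid, so it is enough to study string links.

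We recall what we need from \cite{bigelow}. The invariant $\Delta(T)$ lies in a space $\mathcal{P}'_{2n}$, which we take over $\Q(q)$. There is one basis diagram for each even subset of the $2n$ endpoints. The endpoints in the subset are joined by {\em dotted strands}, and the others lead to free ends. When diagrams are glued, two dots on a strand merge into one, a dotted strand with a free end is $0$, a dotted loop is $-1$, and an undotted arc with two free ends is $1$.

Smooth all crossings of a string link diagram $T$, and let $\tau(T)$ count the resulting loops, with sign $+1$ if counterclockwise and $-1$ if clockwise. By \cite[Section 5]{bigelow},
$$\nabla(T)=(-q)^{-\tau(T)}\Delta(T)$$
is invariant under all Reidemeister moves. If $n=1$ then it is a single strand times the Alexander polynomial of the closure $\hat T$ \cite[Theorem 5.5]{bigelow}.

Suppose $\alpha,\beta\subset\{1,\dots,n\}$ have the same size. Let $E_{\alpha\beta}$ be the basis diagram whose dotted strands join the bottom endpoints in $\beta$ to the top endpoints in $\alpha$. For an $n\times n$ matrix $B$, let
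$$[B]=\sum_{\alpha,\beta}(-1)^{\Sigma\alpha+\Sigma\beta}\det(B_{\alpha\beta})\,E_{\alpha\beta},$$
where $\Sigma\alpha$ is the sum of the elements of $\alpha$. Let $u=(1,\dots,1)^T$. Let $\Theta$ be the upper triangular matrix with $1$ on the diagonal and $1-t$ everywhere above it.

\begin{defn}
\label{defn:admissible}
A vector $v\in\mathcal{P}'_{2n}$ is {\em admissible} if $v=\omega[B]$ for a scalar $\omega(q)$ and a matrix $B$ over $\Q(t)$ such that
\begin{itemize}
\item all coefficients of $v$ lie in $\Z[q^{\pm1}]$,
\item $\omega$ is an even or odd function of $q$, $\omega(-1)=1$, and $B(1)$ is a permutation matrix,
\item $Bu=u$, \ $B\Theta B^*=\Theta$, \ and \ $\omega(-q^{-1})=\omega(q)\det B$.
\end{itemize}
\end{defn}

If $v$ is admissible then the coefficients of either $v$ or $qv$ lie in $R$. Let $I(v)$ be the ideal they generate. We will see in Section \ref{sec:hermitian} that $I(v)$ is self-conjugate and contains a knot polynomial. Its greatest common divisor $g$ therefore satisfies $g(1)=\pm1$ and $\bar g=\pm t^kg$. Evaluating at $t=\pm1$, where $g$ is odd, shows that the sign is positive and $k$ is even. Thus there is a unique factorization
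$$I(v)=gJ,$$
where $g$ is a knot polynomial and $J$ is an ideal such that $R/J$ is finite.

\begin{defn}
A maximal ideal $\m$ of $R$ is {\em inert} if $\bar\m=\m$ and $t^2-1\notin\m$. If $R/J$ is finite, let
$$\epsilon(J)=\sum_{\m\ \mathrm{inert}}e_\m(J)\,[\m]$$
in the $\Z/2$-vector space with basis the inert ideals. Here $e_\m(J)$ is the Hilbert--Samuel multiplicity of $JR_\m$, or zero if $J\not\subset\m$.
\end{defn}

If $J=(f,h)$ has two generators then $e_\m(J)$ is just the length of $(R/J)_\m$, and we write $\epsilon(f,h)$.

\begin{defn}
For a knot polynomial $g$, let $\Gamma(g)$ be the span of all $\epsilon(f,h)$, where $f$ is a knot polynomial that is irreducible in $R$ and divides $g$, and $h=\bar h\in R$ is not divisible by $f$. The {\em obstruction} of an admissible vector $v$ with $I(v)=gJ$ is the class of $\epsilon(J)$ modulo $\Gamma(g)$.
\end{defn}

Note that $\Gamma(1)=0$. Lemma \ref{lem:places} describes $\Gamma(g)$ in general.

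\section{A unitary matrix}
\label{sec:unitary}

Stacking $E_{\alpha\beta}$ on top of $E_{\beta'\gamma}$ gives $E_{\alpha\gamma}$ if $\beta=\beta'$, and zero otherwise. By the Cauchy--Binet formula, $[B][B']=[BB']$. Placing $[B]$ beside $[B']$ gives $[B\oplus B']$, and a vertical strand is $[1]$. The formulas for a crossing at the start of \cite[Section 5]{bigelow} say that
\begin{equation}
\label{eq:crossing}
\Delta(\sigma^{\pm1})=(-q)^{\mp1}\left[\begin{pmatrix}1-t&t\\1&0\end{pmatrix}^{\pm1}\right],
\end{equation}
where $\sigma$ is the positive crossing. One checks directly that the generators of the braid group and their inverses give admissible vectors, and that a product of admissible vectors is admissible. Thus multiplication by the invariant of a braid permutes the admissible vectors. It preserves $I(v)$, since the matrix of a braid is invertible over $R$.

A {\em coloring} of an oriented diagram assigns an element of $\Q(t)$ to each arc so that
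$$c_{\mathrm{left}}=t\,c_{\mathrm{right}}+(1-t)\,c_{\mathrm{over}}$$
at every crossing. Here left and right refer to the two underarcs, as seen when traveling along the overarc. The set of boundary values of colorings is an isotopy invariant.

The next lemma identifies $B$ as the Burau matrix of a string link \cite{ledimet,klw}. It is the analogue for $\Delta$ of the main theorem of \cite{kw}, and the proof uses the stitching formula of \cite{bns}.

\begin{lem}
\label{lem:burau}
If $T$ is a string link then $\nabla(T)=\omega[B]$, where $B$ is a matrix over $\Q(t)$ and $B(1)$ is the permutation matrix of $T$. There is a coloring of $T$ with bottom colors $x$ and top colors $y$ if and only if $y=Bx$.
\end{lem}

\begin{proof}
For braids this follows from \eqref{eq:crossing}. By Alexander's braiding argument, every string link can be obtained from a braid by repeatedly joining the last top endpoint to the last bottom endpoint around the right side. Consider one such step. It creates no closed component, so $B_{nn}(1)=0$.

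The step kills $E_{\alpha\beta}$ if $n$ lies in exactly one of $\alpha$ and $\beta$, and creates a dotted loop if $n$ lies in both. For $\alpha,\beta\subset\{1,\dots,n-1\}$, the Schur complement formula gives
$$\det B_{\alpha\beta}-\det B_{\alpha\cup n,\beta\cup n}=(1-B_{nn})\det B'_{\alpha\beta},
\qquad B'_{ij}=B_{ij}+\frac{B_{in}B_{nj}}{1-B_{nn}}.$$
Thus the new invariant is a multiple of $[B']$. The same matrix $B'$ results from imposing $x_n=y_n$ on the equation $y=Bx$, and $B'(1)$ is the new permutation matrix.
\end{proof}

From now on let $r=n-1$. Let $B^\flat$ be $B$ with its first row and column deleted.

\begin{lem}
\label{lem:closure}
The Alexander polynomial of the closure $\hat T$ is $(-q)^r\omega\det(1-B^\flat)$.
\end{lem}

\begin{proof}
Close the last $r$ strands around the right side. This lowers $\tau$ by $r$. It turns $[B]$ into a vector in which the coefficient of $E_{\emptyset\emptyset}$ is
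$$\sum_{\alpha\subset\{2,\dots,n\}}(-1)^{|\alpha|}\det B_{\alpha\alpha}=\det(1-B^\flat).$$
Now apply Bigelow's theorem.
\end{proof}

\section{A Hermitian matrix}
\label{sec:hermitian}

After multiplying by a braid, we can assume that $B(1)$ is the cyclic permutation
$$\Pi\colon(x_1,\dots,x_n)\mapsto(x_2,\dots,x_n,x_1).$$
We now apply a version of the Cayley transform. Define matrices $P$, $D$ and $N$, of sizes $n\times r$, $r\times n$ and $r\times r$, by
$$(P\eta)_i=t\eta_i-\eta_{i-1},\qquad (Dx)_i=x_{i+1}-x_i,\qquad (N\eta)_i=\eta_i-\eta_{i-1},$$
where $\eta_0=\eta_n=0$. They satisfy
\begin{equation}
\label{eq:identities}
DP=-N-tN^T,\qquad D\Theta=-tP^*,\qquad \Theta D^T=-P,\qquad \Pi=1+P(1)N^{-1}D.
\end{equation}

\begin{defn}
A {\em Hermitian pair} $(d,H)$ consists of a knot polynomial $d$ and an $r\times r$ matrix $H=H^*$ over $\Q(t)$, such that the product of $d$ with every minor of $H$ lies in $R$. Let $I(d,H)$ be the ideal generated by these products. Let $v(d,H)=\omega[B]$, where
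\begin{equation}
\label{eq:cayley}
G=N+(t-1)H,\qquad B=1+PG^{-1}D,\qquad \omega=(-q)^{-r}d\det G.
\end{equation}
\end{defn}

The matrix $G$ is invertible because $G(1)=N$. The ideal $I(d,H)$ is self-conjugate and contains $d$.

\begin{lem}
\label{lem:cayley}
The admissible vectors with $B(1)=\Pi$ are exactly the vectors $v(d,H)$. Moreover $I(v(d,H))=I(d,H)$.
\end{lem}

\begin{proof}
Let $\omega[B]$ be admissible with $B(1)=\Pi$, and let $w=(1,t,\dots,t^{r})$. Since $\Theta w^*=t^{-r}u$, the equations $Bu=u$ and $B\Theta B^*=\Theta$ imply $wB=w$. The kernel of $D$ is spanned by $u$, and the image of $P$ is the kernel of $w$. Hence $B=1+PKD$ for a unique $K$.

Deleting the first row of $-P$ or the first column of $D$ leaves a triangular matrix with ones on the diagonal. It follows that $K$ is regular at $t=1$, that $K(1)=N^{-1}$, and that
\begin{equation}
\label{eq:flat}
\det(1-B^\flat)=\det K.
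\end{equation}
Also $\omega(1)=\omega(-1)\det\Pi=(-1)^r$, so $\omega$ has the parity of $r$. Thus \eqref{eq:cayley} holds for some matrix $H$ over $\Q(t)$ that is regular at $t=1$, and some $d\in\Q(t)$ with $d(1)=1$.

Now take any such $d$ and $H$, and define $\omega$ and $B$ by \eqref{eq:cayley}. Then $Bu=u$, and the second condition of Definition \ref{defn:admissible} holds. By \eqref{eq:identities},
$$B\Theta B^*-\Theta=-PG^{-1}(G+tG^*+DP)(G^*)^{-1}P^*,$$
and $G+tG^*+DP=(t-1)(H-H^*)$. So $B\Theta B^*=\Theta$ if and only if $H=H^*$. In that case
$$\det B=\frac{\det(G+DP)}{\det G}=(-t)^r\,\frac{\det G^*}{\det G},$$
so $\omega(-q^{-1})=\omega(q)\det B$ if and only if $\bar d=d$.

It remains to compare coefficients. Up to sign, the minors of $B$ are the maximal minors of the map $x\mapsto(x,Bx)$. Their $R$-span is unaffected by changes of coordinates that are invertible over $R$. Use the coordinates $(x_1,Dx)$ on the source. Give a point $(x,y)$ of the target the coordinates $(x_1,Dx,\eta,c)$, where $y-x=P\eta+(c,0,\dots,0)^T$. The map is then given by $\eta=G^{-1}Dx$ and $c=0$, so the minors of $B$ and of $G^{-1}$ have the same span.

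By Jacobi's formula for the minors of an inverse, the coefficients of $q^r\omega[B]$ therefore have the same span as $d$ times the minors of $G$. Since $N$ is an integer matrix, we may replace $G$ here by $(t-1)H$. These products lie in $R$ if and only if the products of $d$ with the minors of $H$ do, because the latter are regular at $t=1$. They then generate the same ideal, because $t-1$ is invertible modulo $d$.
\end{proof}

\begin{defn}
A Hermitian pair is {\em geometric} if it has the form
\begin{equation}
\label{eq:geometric}
d=\det(qV-q^{-1}V^T),\qquad H=C-(t-1)X^T(tV-V^T)^{-1}X,
\end{equation}
where $V$, $X$ and $C$ are integer matrices of sizes $2k\times2k$, $2k\times r$ and $r\times r$, with $\det(V-V^T)=1$ and $C=C^T$.
\end{defn}

Any such $V$, $X$ and $C$ give a Hermitian pair. Indeed, let
\begin{equation}
\label{eq:block}
O=\begin{pmatrix}V&X\\X^T&C\end{pmatrix}.
\end{equation}
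Then $(t-1)H$ is the Schur complement of $tV-V^T$ in $tO-O^T$. So $d$ times any minor of $(t-1)H$ lies in $R$, and $H$ is Hermitian and regular at $t=1$.

\begin{lem}
\label{lem:bands}
The invariants $\nabla(T)$ of string links with permutation $\Pi$ are exactly the vectors $v(d,H)$ for which $(d,H)$ is geometric.
\end{lem}

\begin{proof}
Let $T$ have permutation $\Pi$. Bend its top ends around the right side and down to the bottom edge. For $i=r,\dots,1$ in turn, slide the $i$th top end to the left, under all strands in its way, until it is immediately to the right of the $i$th bottom end. Call the result $T'$. This process is reversible. The endpoints of $T'$ form $n$ adjacent pairs, and joining each pair by a short arc gives the knot $\hat T$.

Choose a Seifert surface for this knot that meets the boundary of the ball in the $n$ short arcs. View it as a central disk with bands attached. There are $n$ {\em arms}, which end at the short arcs, and $2k$ {\em handles}, which are attached in the standard pattern along the top of the disk, between the first arm and the last. Isotope the surface so that it lies flat in the diagram and the only crossings are between bands. This is possible because any twists are full twists, which can be replaced by curls. Whichever way we travel along a band, its left edge is oriented forward.

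Let $\gamma_1,\dots,\gamma_{2k}$ be loops through the handles. For $1\le i\le r$, let $\gamma_{2k+i}$ run up arm $i$ and down arm $i+1$. We can take each of these $r$ paths to be disjoint, on the surface, from all the other curves. Let $O_{ab}$ be the number of times $\gamma_a$ passes under $\gamma_b$ from right to left, minus the number of times from left to right. Let $\iota_{ab}$ count intersections in the central disk in the same way.

Close the last $r$ paths by disjoint arcs below the diagram. Closed curves in the plane have intersection number zero, so $O+\iota-O^T=0$. Thus $O$ has the form \eqref{eq:block}, where $C$ is symmetric and $V$ is a Seifert matrix for $\hat T$. Define $d$ and $H$ by \eqref{eq:geometric}. Then $d$ is the Alexander polynomial of $\hat T$.

Every geometric pair arises in this way. To see this, let $c_e\in\Z^{2k+r}$ record how the curves run over the band $e$. These vectors span $\Z^{2k+r}$. A curl in $e$ adds $\pm c_ec_e^T$ to $O$, and a clasp between $e$ and $e'$ adds $\pm(c_ec_{e'}^T+c_{e'}c_e^T)$. So we can add any symmetric integer matrix to $O$. This realizes every triple $(V,X,C)$ for which $V-V^T$ is the standard symplectic matrix. Any other triple can be put in this form by a change of basis of $\Z^{2k}$, which does not affect $d$ or $H$.

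It remains to show that $\nabla(T)=v(d,H)$. Take a coloring of $T$ with boundary colors $x$ and $y$. It gives a coloring of $T'$ in which the $i$th pair of endpoints has colors $x_i$ and $y_i'$, say. Define the {\em current} in a directed band to be the color of its right edge minus the color of its left edge. Applying the coloring rule twice shows that passing under a band from right to left adds $t-1$ times the current to the color of a strand. In particular the current is constant along each band. The total current into the central disk is zero, so the currents form a relative cycle
$$\zeta=\sum_{a=1}^{2k}\xi_a\gamma_a+\sum_{i=1}^r\eta_i\gamma_{2k+i}.$$

For $a\le2k$, follow the color on the left of $\gamma_a$. It changes by $(t-1)(O\zeta)_a$ along the handle and by $-(\iota\zeta)_a$ across the central disk. The total change is zero, and $(t-1)O-\iota=tO-O^T$, so
$$(tV-V^T)\xi+(t-1)X\eta=0.$$
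Following the edge on the right of $\gamma_{2k+i}$ now gives
$$x_{i+1}-y_i'=(t-1)(X^T\xi+C\eta)_i=(t-1)(H\eta)_i.$$
The upward current in arm $i$ is $y_i'-x_i=\eta_i-\eta_{i-1}$. In forming $T'$, the $i$th top end passed from right to left under the pairs $n,\dots,i+1$, whose total current is $-\eta_i$. Hence $y_i'=y_i-(t-1)\eta_i$. Eliminating $y'$ leaves
$$y-x=P\eta,\qquad Dx=G\eta.$$
By Lemma \ref{lem:burau}, $\nabla(T)=\omega[B]$ with $B=1+PG^{-1}D$. By Lemma \ref{lem:closure} and \eqref{eq:flat}, $d=(-q)^r\omega/\det G$, as required.
\end{proof}

\section{A parity lemma}
\label{sec:parity}

The quantity that will arise from a Hermitian pair is the length of a finite module. An ideal of maximal minors does not determine the length of the cokernel, but in our situation it determines the parity.

\begin{lem}
\label{lem:parity}
Let $\m$ be inert and $A=R_\m$. Let $Y$ and $Z$ be $r\times r$ matrices over $A$ such that $Y^*Z=Z^*Y$. Suppose the maximal minors of $W=\binom{Y}{Z}$ generate a self-conjugate ideal $J$ of finite colength. Then the cokernel $Q$ of $(Y^*\ Z^*)\colon A^{2r}\to A^r$ satisfies
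$$\len Q\equiv e_\m(J)\pmod2.$$
\end{lem}

\begin{proof}
We may assume $J\neq A$. Consider the complex
\begin{equation}
\label{eq:complex}
0\longrightarrow A^r\xrightarrow{\ W\ }A^{2r}\xrightarrow{(Z^*\ \,-Y^*)}A^r\longrightarrow0.
\end{equation}
It is exact away from $\m$, and $W$ is injective. The cokernel of $W$ has projective dimension at most one over a two-dimensional regular local ring, so it has no nonzero submodule of finite length. Thus the only cohomology is $Q$, at the last term.

Starting from $\operatorname{Spec}A$, repeatedly blow up all closed points at which $J$ is not locally principal. This ends with a regular surface $\mathcal{X}$ to which the involution lifts. We have $H^0(\mathcal{X},\cO)=A$, and the higher cohomology of $\cO$ vanishes. Also $J\cO=\cO(-\cE)$ for a divisor $\cE=\sum a_i\cE_i$, where each $\cE_i$ is a projective line over a finite extension of $A/\m$. See \cite{lipman} for these facts. Measure Euler characteristics $\chi$, degrees and intersection numbers by lengths over $A$. Then $e_\m(J)=-\cE\cdot\cE$ by \cite{ramanujam}.

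Pull \eqref{eq:complex} back to $\mathcal{X}$. By the projection formula, its Euler characteristic is still $\len Q$. Locally on $\mathcal{X}$, one maximal minor of $W$ divides all the others. By Cramer's rule, $W$ therefore factors as
$$\cO^r\xrightarrow{\ \phi\ }\cL\subset\cO^{2r},$$
where $\cL$ is a subbundle of rank $r$ and $\det\phi$ has divisor $\cE$.

Taking conjugate transposes, the second map of the complex is a surjection $\cO^{2r}\to\bar\cL^\vee$ followed by the injection $\bar\phi^\vee$. Its kernel is a subbundle that agrees with $\cL$ generically, and so equals $\cL$. The cohomology sheaves are thus $\cT=\operatorname{coker}\phi$ and the conjugate of $\Ext^1(\cT,\cO)$. Conjugation preserves lengths, so
$$\len Q=\chi(\Ext^1(\cT,\cO))-\chi(\cT).$$

The sheaf $\cT$ is pure of dimension one, with length $a_i$ at the generic point of $\cE_i$. Intersecting $\cT$ with a composition series at the generic points gives a filtration whose quotients are line bundles $\cM$ on the curves $\cE_i$, with $a_i$ of them on $\cE_i$. The functor $\Ext^1(-,\cO)$ is exact on pure one-dimensional sheaves, and takes $\cM$ to $\cM^{-1}(\cE_i)$. By Riemann--Roch on $\cE_i$,
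$$\chi(\cM^{-1}(\cE_i))-\chi(\cM)=\cE_i\cdot\cE_i-2\deg\cM.$$
Summing over the filtration,
$$\len Q\equiv\sum_ia_i\,\cE_i\cdot\cE_i\equiv\cE\cdot\cE\equiv e_\m(J)\pmod 2.$$
\end{proof}

\section{A self-dual lattice}
\label{sec:lattice}

We change variables to
$$s=\frac1{1-t},\qquad \bar s=1-s,\qquad \rho=s(s-1)=z^{-2}.$$
Then $\Z[s,\rho^{-1}]=R[(1-t)^{-1}]$. No self-conjugate maximal ideal of $\Z[s]$ contains $\rho$. The inert ideals of $R$ thus correspond to the self-conjugate maximal ideals of $\Z[s]$ that do not contain $2s-1$. They have the same local rings, and we identify them.

Write $p\doteq f$ if $p=\rho^jf$ for some integer $j$. The knot polynomials are the elements of $\Z[\rho^{-1}]$ with constant term one. Up to $\doteq$, they are the same as the monic self-conjugate elements of $\Z[s]$.

\begin{defn}
A {\em Seifert space} is a finite-dimensional $\Q$-vector space $M$ with a nondegenerate alternating form and an action of $s$, such that $\langle sx,y\rangle=\langle x,\bar sy\rangle$ and the characteristic polynomial $p_M$ of $s$ has integer coefficients. A {\em lattice} in $M$ is a finitely generated $s$-invariant subgroup $L$ that spans $M$ and is contained in its dual $L^\#=\{x:\langle x,L\rangle\subset\Z\}$. The {\em residue} of $M$ is
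$$\partial M=\sum_{\m\ \mathrm{inert}}\len(L^\#/L)_\m\,[\m]\pmod2.$$
\end{defn}

Lattices exist, since we can rescale the $\Z[s]$-span of a basis. The polynomial $p_M$ is self-conjugate, because $s$ is adjoint to $1-s$ and $\dim M$ is even. The next lemma is standard in equivariant Witt theory \cite{bt,stoltzfus}. We include a proof in our setting.

\begin{lem}
\label{lem:residue}
Let $M$ be a Seifert space.
\begin{itemize}
\item[\rm(a)] $\partial M$ does not depend on $L$, and is additive under orthogonal sums.
\item[\rm(b)] If $U\subset U^\perp$ is an invariant subspace then $\partial(U^\perp/U)=\partial M$.
\item[\rm(c)] If $\partial M=0$ then every lattice is contained in a self-dual lattice.
\end{itemize}
\end{lem}

\begin{proof}
A finite module and the conjugate of its Pontryagin dual have the same length at a self-conjugate ideal. If $L\subset L'$ are lattices, this applies to $L'/L$ and $L^\#/L'^\#$. Since any two lattices intersect in a lattice, (a) follows.

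For (b), filter $L$ and $L^\#$ by $U\subset U^\perp\subset M$. This filters $L^\#/L$ with three quotients. The first and last are conjugate duals of each other. The middle one is $L_0^\#/L_0$, where $L_0$ is the image of $L\cap U^\perp$ in $U^\perp/U$.

For (c), enlarge the given lattice to a maximal lattice $L$. The module $L^\#/L$ has a nondegenerate alternating form with values in $\Q/\Z$. By maximality, this form does not vanish on any nonzero submodule. So every simple submodule is nondegenerate, and $L^\#/L$ is an orthogonal sum of fields $\Z[s]/\m$ with $\bar\m=\m$. If $2s-1\in\m$ then $\Z[s]/\m$ is a cyclic group, on which an alternating form vanishes. Thus every $\m$ that occurs is inert.

Up to a factor of the characteristic, the form on a summand is $\operatorname{Tr}(c\,\bar xy)$, where $\bar c=-c\ne0$. Suppose the same $\m$ occurs twice, with constants $c_1$ and $c_2$. The norm map of finite fields is surjective, so $c_1+c_2a\bar a=0$ for some $a$. The form then vanishes on the submodule generated by $(1,a)$, which is impossible. So each $\m$ occurs at most once, and $\partial M=0$ forces $L^\#=L$.
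\end{proof}

For $\varphi\in\Q(s)$, let $\res\varphi$ be the coefficient of $s^{-1}$ when $\varphi$ is expanded in descending powers of $s$. Note that $\res\bar\varphi=-\res\varphi$.

Let $(d,H)$ be a Hermitian pair. Since $d(1)=1$, the entries of $H$ expand in $\Z[[s^{-1}]]$. Thus
$$\langle a,b\rangle_H=\res(a^*Hb)$$
is an alternating integer form on $\Z[s]^r$, for which $s$ is adjoint to $\bar s$. Its radical consists of those $b$ with $Hb\in\Z[s]^r$. Let $L_H$ be the quotient by the radical. It is torsion-free over $\Z$, and is killed by the monic polynomial $\rho^jd$ for large $j$. So it is a lattice in the Seifert space $M_H=L_H\otimes\Q$.

\begin{lem}
\label{lem:model}
A Hermitian pair $(d,H)$ is geometric if and only if there exist a Seifert space $M$ with $p_M\doteq d$, a self-dual lattice $L\subset M$, and a $\Z[s]$-linear map $\Z[s]^r\to L$ that pulls the form back to $\langle\ ,\ \rangle_H$.
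\end{lem}

\begin{proof}
Given $V$, let $\Omega=V-V^T$. Give $\Z^{2k}$ the form $x^T\Omega^Ty$, and let $s$ act by $S=\Omega^{-1}V$. This is a self-dual lattice in a Seifert space. Every self-dual lattice arises in this way, since we can choose a basis and put $V=\Omega S$. Matrices $X$ correspond to $\Z[s]$-linear maps $\Z[s]^r\to\Z^{2k}$, where the basis vectors go to the columns $x_1,\dots,x_r$ of $\Omega^{-1}X$.

Since $tV-V^T=s^{-1}\Omega(s-S)$, the equations \eqref{eq:geometric} become
$$d=\rho^{-k}p_M,\qquad H_{ij}=C_{ij}+\sum_{l\ge0}\langle x_i,S^lx_j\rangle\,s^{-l-1}.$$
The first is equivalent to $p_M\doteq d$, because both of its sides are one at $t=1$. The second says that $C=H(1)$ and that the form pulls back to $\langle\ ,\ \rangle_H$. Finally, $H(1)$ is a symmetric integer matrix for every Hermitian pair.
\end{proof}

\begin{lem}
\label{lem:minimal}
If $I(d,H)=gJ$ then $p_{M_H}\doteq d/g$ and $\partial M_H=\epsilon(J)$.
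\end{lem}

\begin{proof}
As a $\Z[s]$-module, $L_H$ has a free resolution of length one, given by the characteristic matrix of $s$. So the radical of $\langle\ ,\ \rangle_H$ is projective, and hence free \cite{seshadri}. Let the columns of the $r\times r$ matrix $Y$ be a basis for it, and let $Z=HY$. Then $Y^*Z=Z^*Y$. Also $\det Y=\pm p_{M_H}$, since both generate the Fitting ideal of $L_H$.

The image of $W=\binom YZ$ is the intersection of the graph of $H$ with $\Z[s]^{2r}$. Its cokernel is torsion-free, and so is free at every prime of height one. Thus the maximal minors of $W$ have no common factor. Up to sign, they are $\det Y$ times the minors of $H$, so over $\Z[s,\rho^{-1}]$ they generate $(p_{M_H}\,g/d)J$. It follows that they generate $J$ there, and that $p_{M_H}\,g/d$ is a unit $\pm s^i(s-1)^j$. This unit is self-conjugate with leading coefficient one, so it is a power of $\rho$.

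We now compute $L_H^\#$. Any homomorphism $\Z[s]^r\to\Z$ of abelian groups has the form $b\mapsto\res(\lambda b)$, where $\lambda$ is a row vector of integer Laurent series in $s^{-1}$, unique up to polynomials. It factors through $L_H$ if and only if $\lambda Y=c^*$ for some $c\in\Z[s]^r$. Every $c$ occurs, because $\pm\det Y$ is monic. The homomorphism is zero if and only if $c\in Y^*\Z[s]^r$. This identifies $L_H^\#$ with $\Z[s]^r/Y^*\Z[s]^r$ as a $\Z[s]$-module. An element $a$ of $L_H$ corresponds to $\lambda=a^*H$, and so to $c=Z^*a$. Therefore
\begin{equation}
\label{eq:dual}
L_H^\#/L_H\cong\operatorname{coker}(Y^*\ Z^*).
\end{equation}
Now apply Lemma \ref{lem:parity} at each inert ideal.
\end{proof}

\begin{lem}
\label{lem:gamma}
Let $g$ be a knot polynomial. If $M$ is a Seifert space and $p_M$ divides $\rho^jg$ for some $j$, then $\partial M\in\Gamma(g)$. Every element of $\Gamma(g)$ is the residue of a Seifert space $M$ with $p_M\doteq g$.
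\end{lem}

\begin{proof}
The form on a minimal nonzero invariant subspace is either zero or nondegenerate. By Lemma \ref{lem:residue} and induction on dimension, we may therefore assume that $M=\Q[s]/(p)$, where $p=p_M$ is irreducible. Being self-conjugate, $p$ is neither $s$ nor $s-1$. So $p\doteq f$ for an irreducible knot polynomial $f$ dividing $g$.

The functional $\langle1,\cdot\rangle$ is $b\mapsto\res(bh/p)$ for some $h\in\Q[s]$ prime to $p$, and then $\langle a,b\rangle=\res(\bar abh/p)$. Since the form is alternating, we can replace $h$ by $(h+\bar h)/2$. After rescaling the generator, $h\in\Z[\rho]$. As in \eqref{eq:dual}, the lattice $L=\Z[s]/(p)$ has $L^\#/L\cong\Z[s]/(p,h)$. For large $i$, the element $\rho^{-i}h$ lies in $R$, and $\partial M=\epsilon(f,\rho^{-i}h)\in\Gamma(g)$.

For the second statement, note that $\epsilon(f,hh')=\epsilon(f,h)+\epsilon(f,h')$. So any element of $\Gamma(g)$ is a sum $\sum\epsilon(f_i,h_i)$ in which the $f_i$ are distinct. Write $g=g_0\prod f_i$. Apply Lemma \ref{lem:minimal} to the $1\times1$ Hermitian pairs $(f_i,h_i/f_i)$ and $(g_0,1/g_0)$, and take the orthogonal sum of the resulting spaces.
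\end{proof}

\section{The main results}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $n\ge1$. A vector $v\in\mathcal{P}'_{2n}$ is equal to
$$(-q)^{-\tau(T)}\Delta(T)$$
for some string link $T$ if and only if $v$ is admissible and
$$\epsilon(J)\in\Gamma(g),\quad\mbox{where } I(v)=gJ.$$
\end{thm}

\begin{proof}
Both properties of $v$ are preserved under multiplication by the invariant of a braid, so we may assume that the permutation is $\Pi$. By Lemmas \ref{lem:cayley} and \ref{lem:bands}, we must show that a Hermitian pair with $I(d,H)=gJ$ is geometric if and only if $\epsilon(J)\in\Gamma(g)$.

Suppose the pair is geometric, and take $M$ as in Lemma \ref{lem:model}. It contains a self-dual lattice, so $\partial M=0$. Let $M_1$ be the subspace spanned by the image of $\Z[s]^r$, and let $U=M_1\cap M_1^\perp$. Then $M_1/U\cong M_H$ is a nondegenerate invariant subspace of $U^\perp/U$. Let $M'$ be its orthogonal complement. By Lemmas \ref{lem:residue} and \ref{lem:minimal},
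$$0=\partial(U^\perp/U)=\epsilon(J)+\partial M',$$
and $p_{M'}$ divides $p_M/p_{M_H}\doteq g$. By Lemma \ref{lem:gamma}, $\epsilon(J)\in\Gamma(g)$.

Conversely, suppose $\epsilon(J)\in\Gamma(g)$. By Lemma \ref{lem:gamma}, there is a Seifert space $M'$ with $p_{M'}\doteq g$ and $\partial M'=\epsilon(J)$. Let $M$ be the orthogonal sum of $M_H$ and $M'$. By Lemma \ref{lem:minimal}, $p_M\doteq d$ and $\partial M=0$. By Lemma \ref{lem:residue}(c), the sum of $L_H$ and a lattice in $M'$ lies in a self-dual lattice $L$. The map $\Z[s]^r\to L_H\subset L$ satisfies the conditions of Lemma \ref{lem:model}, so the pair is geometric.
\end{proof}

If $n=1$ then an admissible vector is a strand times a knot polynomial, and $J=R$, so this is Seifert's theorem. The case $n=2$ gives the following.

\begin{cor}
\label{cor:gordian}
Let $a$ and $b$ be knot polynomials, and let the knot polynomial $g$ be their greatest common divisor. There exist knots with Alexander polynomials $a$ and $b$ that differ by one crossing change if and only if
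$$\epsilon(a/g,b/g)\in\Gamma(g).$$
If $a$ and $b$ have no common factor, this says that the finite ring $R/(a,b)$ has even length at every inert ideal.
\end{cor}

\begin{proof}
A knot is changed to another by switching a positive crossing if and only if they are the closures of $T$ and $\sigma^{-2}T$, for some string link $T$ with two arcs that interchanges the endpoints. Write $\nabla(T)=v(d,H)=\omega[B]$. Here $H$ and $G=1+(t-1)H$ are scalars, and
$$\det B=1-\frac{1+t}{G},\qquad d=-q\,\omega\,\frac{1-\det B}{1+t}.$$
Passing to $\sigma^{-2}T$ multiplies $\omega$ by $t$ and $\det B$ by $t^{-2}$. So the closure of $\sigma^{-2}T$ has Alexander polynomial
$$dG\,\frac{t-t^{-1}\det B}{1+t}=d\,(1+z^2H).$$

The two polynomials are therefore $a$ and $b$ exactly when $d=a$ and $H=(b-a)/(z^2a)$. This is a Hermitian pair, since $z^2$ divides $b-a$. Its ideal is $(a,(b-a)/z^2)$, which equals $(a,b)$ because $z^2$ is invertible modulo $a$. Now apply the theorem. The resulting condition is symmetric in $a$ and $b$, so the sign of the crossing does not matter.
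\end{proof}

For example, the polynomials $1+z^2$ and $1-z^2$ of the trefoil and figure eight knots generate the inert ideal $\m=(2,t^2+t+1)$. So this pair does not occur, as Kawauchi showed \cite{kawauchi}. Adding vertical strands to the corresponding vector gives, for every $n\ge2$, an admissible vector that is not the invariant of a string link. On the other hand $[\m]=\epsilon(1+z^2,2)$, so the obstruction vanishes if we multiply both polynomials by $1+z^2$.

The obstruction also disappears if we forget the scalar $\omega$.

\begin{cor}
A matrix $B$ is the Burau matrix of a string link if and only if $Bu=u$, $B\Theta B^*=\Theta$, there exists $f\in R$ such that $f(1)=1$ and $fB$ has entries in $R$, and $B(1)$ is a permutation matrix.
\end{cor}

\begin{proof}
These conditions follow from admissibility. Conversely, suppose they hold, and assume $B(1)=\Pi$. Let $R'$ be obtained from $R$ by inverting all $f$ with $f(1)=1$. In the proof of Lemma \ref{lem:cayley}, $K$ has entries in $R'$ and $\det K(1)=1$. So $G$ and $H=H^*$ have entries in $R'$. Choose $f$ with $f(1)=1$ that clears the denominators of all minors of $H$, and let $d=f\bar f$. Then $(d,H)$ is a Hermitian pair. Write $I(d,H)=gJ$.

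The orthogonal sum of two copies of $M_H$ has residue zero. By Lemmas \ref{lem:residue}(c), \ref{lem:model} and \ref{lem:minimal}, the Hermitian pair $((d/g)^2,H)$ is geometric. Lemma \ref{lem:bands} gives the required string link.
\end{proof}

Finally we explain how to test whether a given element lies in $\Gamma(g)$. Let $f$ be an irreducible knot polynomial. Let $F=\Q[t^{\pm1}]/(f)$, and let $F_0$ be the fixed field of the involution. Note that $s$ is an algebraic integer in $F$. Call a place of $F_0$ {\em nonsplit} if only one place of $F$ lies over it. A finite nonsplit place determines a self-conjugate maximal ideal $\m$ of $\Z[s]$. Give it the {\em label} $[\m]$ if $\m$ is inert. Give all other nonsplit places, finite or infinite, the label zero.

\begin{lem}
\label{lem:places}
The elements of $\Gamma(f)$ are the sums of the labels of an even number of distinct nonsplit places of $F_0$.
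\end{lem}

\begin{proof}
Let $h=\bar h$ be prime to $f$, and let $\m$ be inert. The length of $(R/(f,h))_\m$ is
$$\sum_{\mathfrak{P}}[\kappa(\mathfrak{P}):R/\m]\operatorname{ord}_{\mathfrak{P}}(h),$$
where $\mathfrak{P}$ runs over the primes of $F$ above $\m$, and $\kappa(\mathfrak{P})$ is the residue field. Pairs of distinct conjugate primes cancel modulo two. If $\bar{\mathfrak{P}}=\mathfrak{P}$ then the involution of $\kappa(\mathfrak{P})$ is nontrivial on $R/\m$. So $\mathfrak{P}$ is unramified over $F_0$, and $[\kappa(\mathfrak{P}):R/\m]$ is odd. At such a prime, $\operatorname{ord}_{\mathfrak{P}}(h)$ is odd exactly when $h$ is not a local norm.

Thus $\epsilon(f,h)$ is the sum of the labels of the places where $h$ is not a local norm. Every nonzero element of $F_0$ is represented by some $h$ after multiplication by the square of an integer. By Hilbert reciprocity and its converse \cite[71:18, 71:19 and 71:19a]{omeara}, the sets of places that arise are exactly the finite sets of nonsplit places of even size.
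\end{proof}

The space $\Gamma(g)$ is the sum of the spaces $\Gamma(f)$ over the irreducible knot polynomials $f$ dividing $g$. In an expression for $\epsilon(J)$, suppose an inert ideal $\m$ does not contain $J$, and contains only one such $f$. Then the places labeled $[\m]$ are used an even number of times, all for that $f$, and can be discarded. Only finitely many other inert ideals occur as labels. The places labeled zero are infinite or divide $2s-1$, so they too are finite in number. Thus the condition in Theorem \ref{thm:main} is a finite system of linear equations over $\Z/2$.

We have not treated tangles with closed components, for which $V-V^T$ is singular, or the multivariable invariant of \cite{kennedy}. I do not know the set of values in either case.

\end{document}
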